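\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\uu}{\Lambda G_\sigma}
\newcommand{\uc}{\Lambda G^\C_\sigma}
\newcommand{\up}{\Lambda_P^+ G^\C_\sigma}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the CMC Bj\"orling problem]{A short proof of the Brander--Dorfmeister solution of the Bj\"orling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander and Dorfmeister expressed the solution of the Bj\"orling problem for surfaces of non-zero constant mean curvature through the unitary factor of a holomorphic family of loops. We give a short proof of their theorem, uniqueness included. It rests on one family of connections, linear in the differential of the surface, whose flatness is the mean curvature equation. The Gauss--Codazzi equations, the Sym--Bobenko and Dorfmeister--Pedit--Wu theorems, the Birkhoff decomposition and normalized potentials are not used, and neither is any theorem on elliptic systems.
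\end{abstract}

\maketitle

\section{Introduction}

This note concerns a Cauchy problem for surfaces of constant mean curvature (CMC).

\begin{problem}\label{problem}
Fix a real number $H\neq0$, a regular real analytic curve $f_0:J\to\E^3$ on an open interval, and a real analytic unit vector field $v$ along $f_0$, orthogonal to $f_0'$. Determine the conformal CMC $H$ immersions $f$, defined near $J$ in $\C$, for which $f|_J=f_0$ and $(f_0',v)$ is a positively oriented basis of the tangent plane along $J$.
\end{problem}

We write $z=x+iy$ and measure mean curvature with respect to the normal direction $f_x\times f_y$. By conformality, the conditions along $J$ say that $f=f_0$ and $f_y=|f_0'|v$. This is the convention of \cite[Section 3]{BD}, and uniqueness depends on it (see Section \ref{example}). Equivalently,
\begin{equation}\label{data}
f=f_0,\qquad f_z=\phi:=\tfrac12\bigl(f_0'-i|f_0'|v\bigr)\qquad\text{on }J.
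\end{equation}
In Bj\"orling's original case $H=0$, the function $f_z$ is holomorphic. One extends $\phi$ and obtains Schwarz's formula $f=f_0(x_0)+2\Re\int_{x_0}^z\phi\,\dd z$; see \cite{DHKW}.

For $H\neq0$, Brander and Dorfmeister \cite[Theorem 3.1]{BD} found a substitute: build a family of unitary loops along $J$, extend it holomorphically, take its unitary Iwasawa factor, and apply the Sym--Bobenko formula \cite{Sym,Bob}. Their existence proof relies on the structure equations of a moving frame, the Sym--Bobenko theorem and the representation theorem of Dorfmeister, Pedit and Wu \cite{DPW}. Their uniqueness proof adds the Birkhoff decomposition, and the facts that the normalized potential of a surface is holomorphic and determines the surface.

Within the same framework, Brander \cite[Appendix]{Br} streamlined the computation of the potential, and Brander and Wang \cite{BW} treated Willmore surfaces. Bueno \cite{Bu} solved the problem for a wider class of surfaces by the Cauchy--Kovalevskaya theorem. That method gives no representation formula, and it needs a regularity theorem to exclude non-analytic solutions.

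\subsection{Results of this article}

\subsubsection{The proof}
We prove all four parts of the theorem of \cite{BD}, stated below as Theorem \ref{main}. We attach to the map $f$ itself, with no choice of frame, the $1$-form
\begin{equation}\label{omega}
\omega_f=c\,\bigl((1-\mu^{-1})f_z\,\dd z-(1-\mu)f_{\bar z}\,\dd\bar z\bigr),
\qquad c:=\frac{iH}{2},\quad \mu\in\SSS^1 .
\end{equation}
Its flatness is the mean curvature equation. Existence follows because the Iwasawa factor, normalized to be $I$ at $\mu=1$, has Maurer--Cartan form $\omega_f$. For uniqueness we integrate $\omega_{\tilde f}$ for a second solution $\tilde f$ and apply the identity theorem to a quotient of two operators.

Apart from calculus, linear differential equations and the identity theorem, the only result quoted is the Iwasawa decomposition, which occurs in the statement of the theorem. It lets us work on every simply connected domain where the data extend and remain regular. If some neighbourhood of $J$ is enough, as in the statement in \cite{BD}, the inverse function theorem can replace it (Remark \ref{local}). As a by-product, the potential can be chosen linear in $f_0'$ and $|f_0'|v$ (Corollary \ref{linear}).

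\subsubsection{Sources of the ideas}
The construction is that of \cite{BD}. The form \eqref{omega} is a gauge transform of the usual loop of connections, and has the shape of Uhlenbeck's extended solutions \cite{Uhl}; see \cite{BDLQ} for such families in CMC theory. Untwisted Sym formulas, checked against the equation \eqref{cmc} below, appear in \cite{SKKR}. Reading off the Fourier modes of the unitary factor is the basic device of \cite{DPW}. The uniqueness argument is suggested by Segal's view of an extended solution as a holomorphic map into a Grassmannian \cite{Seg}, and our quotient is the graph coordinate of \cite[Chapter 7]{PS}. The contribution here is to combine these ideas so that none of the surrounding theories is needed.

\section{The loop group formulation}

\subsection{CMC surfaces and flat connections}
Identify $\E^3$ with $\su$, using the inner product $\langle X,Y\rangle=-\frac12\tr XY$ and the oriented orthonormal basis
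\[
e_1=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
e_3=\begin{pmatrix}i&0\\0&-i\end{pmatrix}.
\]
Then $[X,Y]=2X\times Y$. We also put $\epsilon=\frac i2(e_1-ie_2)=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

A map $f$ into $\su$ is a conformal immersion precisely when $f_z\neq0$ and $\tr f_z^2=0$. Such an immersion has mean curvature $H$ precisely when $f_{xx}+f_{yy}=2Hf_x\times f_y$. Since $[f_z,f_{\bar z}]=i f_x\times f_y$, this equation reads
\begin{equation}\label{cmc}
f_{z\bar z}+c\,[f_z,f_{\bar z}]=0 .
\end{equation}
The form $\omega_f$ is $\su$-valued, because $(cf_z)^*=cf_{\bar z}$.

\begin{lemma}\label{flat}
A $C^2$ map $f$ into $\su$ satisfies \eqref{cmc} if and only if $\omega_f$ is flat for all $\mu\in\SSS^1$.
\end{lemma}

\begin{proof}
The sum and the product of $1-\mu$ and $1-\mu^{-1}$ both equal $|1-\mu|^2$. Hence
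\[
\dd\omega_f+\omega_f\wedge\omega_f
=-c\,|1-\mu|^2\bigl(f_{z\bar z}+c\,[f_z,f_{\bar z}]\bigr)\,\dd z\wedge\dd\bar z. \qedhere
\]
\end{proof}

\subsection{Loops and the Sym--Bobenko formula}
A \emph{loop} is a smooth map $\SSS^1\to SL(2,\C)$. Call a matrix function on $\SSS^1$ \emph{positive} if it has no negative Fourier modes, so that it extends holomorphically to the unit disc. Products and inverses of positive loops are positive. A positive loop in $SU(2)$ is constant, since the conjugate of each entry is, up to sign, another entry.

A loop $g(\lambda)$ is \emph{twisted} if its diagonal entries are even and its other entries are odd. Write $\uc$ for the twisted loops, $\uu$ for the unitary ones among them, and $\up$ for the positive twisted loops whose value at $\lambda=0$ is $\operatorname{diag}(\rho,\rho^{-1})$ with $\rho>0$.

\begin{theorem}[Iwasawa decomposition {\cite[Theorem 8.1.1]{PS}, \cite{DPW}}]\label{iwasawa}
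Each $g\in\uc$ has exactly one factorization $g=\hat F\hat B$ with $\hat F\in\uu$ and $\hat B\in\up$. If $g$ depends smoothly on parameters, so do the factors.
\end{theorem}

The Sym--Bobenko expression, which for us is only a definition, is
\[
\sym_1(\hat F)=-\frac1{2H}\Bigl(\hat Fe_3\hat F^{-1}+2i\lambda\,\partial_\lambda\hat F\,\hat F^{-1}\Bigr)\Big|_{\lambda=1}.
\]
It becomes simpler when the twisting is removed. For twisted $g$, the matrix
\[
g^\flat=\begin{pmatrix}g_{11}&\lambda^{-1}g_{12}\\ \lambda g_{21}&g_{22}\end{pmatrix}
\]
is a function of $\mu=\lambda^2$. The operation $\flat$ is conjugation by $\operatorname{diag}(1,\lambda)$, so it preserves products, unitarity and the value at $1$. It also preserves positivity, as $g_{12}$ is odd. A dot will denote $\partial_\mu$ at $\mu=1$.

\begin{lemma}\label{sym}
Let $\hat F\in\uu$ and $E=\hat F^\flat\,(\hat F|_{\lambda=1})^{-1}$. Then $\sym_1(\hat F)=c^{-1}\dot E-e_3/(2H)$.
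\end{lemma}

\begin{proof}
At $\lambda=1$ we have $2\,\partial_\mu\hat F^\flat=\partial_\lambda\hat F+\frac i2[e_3,\hat F]$. Multiplying on the right by $2i\hat F^{-1}$ gives $4i\dot E=-2H\sym_1(\hat F)-e_3$.
\end{proof}

\section{Solution of the Bj\"orling problem}

We first recall the construction of \cite{BD}. Fix $x_0\in J$ and rotate $\E^3$ so that $f_0'(x_0)$ and $v(x_0)$ point along $e_1$ and $e_2$. Define the real analytic map $F_0:J\to SU(2)$ by
\[
F_0e_1F_0^{-1}=f_0'/|f_0'|,\qquad F_0e_2F_0^{-1}=v,\qquad F_0(x_0)=I,
\]
and put
\[
M=F_0^{-1}F_0'=\begin{pmatrix}a&b\\-\bar b&-a\end{pmatrix},\qquad h=\tfrac12H|f_0'| .
\]
The definitions of $\epsilon$ and $\phi$ give
\begin{equation}\label{boundary}
h\,F_0\,\epsilon\,F_0^{-1}=c\,\phi .
\end{equation}
Let $\hat F_0:J\to\uu$ solve $\hat F_0^{-1}\dd\hat F_0=\hat\alpha_0$ with $\hat F_0(x_0)=I$, where
\begin{equation}\label{alpha}
\hat\alpha_0=\begin{pmatrix}a&\lambda b+(\lambda-\lambda^{-1})h\\
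-\lambda^{-1}\bar b+(\lambda-\lambda^{-1})h&-a\end{pmatrix}\dd x .
\end{equation}
Note that $\hat F_0|_{\lambda=1}=F_0$. In \cite{BD} the same form is written as
\[
\hat\alpha_0=\frac12\begin{pmatrix}u_z-u_{\bar z}&-2He^u\lambda^{-1}-\bar Qe^{-u}\lambda\\
Qe^{-u}\lambda^{-1}+2He^u\lambda&u_{\bar z}-u_z\end{pmatrix}\dd x,
\]
with $2e^u=|f_0'|$, $u_z-u_{\bar z}=2a$ and $Q=-2e^u(\bar b+He^u)$.

Let $\Sigma\supset J$ be any simply connected domain to which $h$ and the entries of $M$ extend holomorphically, with $h$ nowhere zero. Such domains exist: take a union of sufficiently small discs centred on $J$. We keep the same letters for the extensions.

\begin{theorem}[Brander--Dorfmeister]\label{main}
With the notation above:
\begin{enumerate}
\item $\hat F_0$ extends to a holomorphic map $\hat\Phi:\Sigma\to\uc$.
\item $\hat\Phi^{-1}\dd\hat\Phi=(A_{-1}\lambda^{-1}+A_0+A_1\lambda)\,\dd z$, and $[A_{-1}]_{12}$ has no zeros.\footnote{The index is printed as $11$ in the arXiv version of \cite{BD}. That entry vanishes by the twisting, and the proof there uses the entry $-He^u$, which is the one named here.}
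\item If $\hat\Phi=\hat F\hat B$ is the pointwise Iwasawa decomposition, then
\[
f(z)=\sym_1(\hat F(z))-\sym_1(\hat F(x_0))+f_0(x_0)
\]
is a conformal CMC $H$ immersion of $\Sigma$ that solves Problem \ref{problem}.
\item Every solution $\tilde f$ of Problem \ref{problem} agrees with $f$ in a neighbourhood of each point of $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Items (1) and (2).}
Let $\hat\alpha$ be the holomorphic extension of \eqref{alpha}, and solve the linear equation $\dd\hat\Phi=\hat\Phi\hat\alpha$ on $\Sigma$ with $\hat\Phi(x_0)=I$. The solution is holomorphic in $(z,\lambda)\in\Sigma\times\C^*$. It lies in $\uc$ because $\hat\alpha$ is twisted and trace-free. On $J$ it solves the same initial value problem as $\hat F_0$. Finally, $[A_{-1}]_{12}=-h$.

\medskip
\emph{Item (3).}
Put $F=\hat F|_{\lambda=1}$ and
\[
\Psi=\hat\Phi^\flat,\qquad E=\hat F^\flat F^{-1},\qquad B=F\hat B^\flat .
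\]
Then $\Psi=EB$, the loop $B$ is positive, and $E$ is unitary with $E|_{\mu=1}=I$. By \eqref{alpha},
\begin{equation}\label{psi}
\Psi^{-1}\dd\Psi=\bigl(M+(1-\mu^{-1})h\epsilon-(1-\mu)h\epsilon^*\bigr)\,\dd z .
\end{equation}
Therefore the only negative Fourier mode of
\[
E^{-1}\dd E=B\,(\Psi^{-1}\dd\Psi)\,B^{-1}-\dd B\,B^{-1}
\]
is $-\mu^{-1}p\,\dd z$, where
\[
p=h\,B_0\,\epsilon\,B_0^{-1},\qquad B_0=B|_{\mu=0}.
\]
The form $E^{-1}\dd E$ is skew-Hermitian, which determines its positive modes. It vanishes at $\mu=1$, which determines its constant term. Thus
\[
E^{-1}\dd E=(1-\mu^{-1})p\,\dd z-(1-\mu)p^*\dd\bar z .
\]
Differentiating in $\mu$ at $\mu=1$ and using Lemma \ref{sym}, we get
\[
c\,\dd f=\dd\dot E=p\,\dd z+p^*\dd\bar z .
\]
The map $f$ is $\su$-valued, since $i\dot E\in\su$. We have shown that
\[
cf_z=p,\qquad E^{-1}\dd E=\omega_f .
\]
As $p$ is nilpotent and non-zero, $f$ is a conformal immersion. As $\omega_f$ is a Maurer--Cartan form, it is flat, so $f$ has mean curvature $H$ by Lemma \ref{flat}.

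On $J$ the loop $\hat\Phi=\hat F_0$ is already unitary, so $\hat B=I$ and $B=F_0$. Hence $f_z=\phi$ on $J$, by \eqref{boundary}. Together with $f(x_0)=f_0(x_0)$, this gives \eqref{data}.

\medskip
\emph{Item (4).}
It is enough that $\tilde f$ be $C^2$. Let $x_1\in J$, and let $D$ be a disc centred at $x_1$ on which $f$ and $\tilde f$ are defined, with $D\cap\R\subset J$. By Lemma \ref{flat} we can solve
\[
\tilde E^{-1}\dd\tilde E=\omega_{\tilde f},\qquad \tilde E(x_1)=E(x_1)
\]
on $D$. The solution is $SU(2)$-valued and equals $I$ at $\mu=1$. By \eqref{data}, $\omega_{\tilde f}=\omega_f$ along $D\cap J$, so $\tilde E=E$ there. Since $\Psi$ is holomorphic in $z$, the loop $K=\Psi^{-1}\tilde E$ satisfies
\begin{equation}\label{K}
K_{\bar z}=KV,\quad\text{where } V=c(\mu-1)\tilde f_{\bar z},\qquad\text{and}\quad K=F_0^{-1}\text{ on }D\cap J .
\end{equation}

We claim that $K$ is positive for $z$ near $x_1$. Split $L^2(\SSS^1,\C^2)=L^2_+\oplus L^2_-$ into non-negative and negative modes. Let $K_\pm:L^2_+\to L^2_\pm$ be multiplication by $K$ followed by projection. These operators are $C^1$ in $z$ in the operator norm, because $K$ is $C^1$ in $z$ in the supremum norm. Multiplication by $V$ preserves $L^2_+$, so \eqref{K} gives $(K_\pm)_{\bar z}=K_\pm V$. On $D\cap J$ the loop $K$ is constant in $\mu$, so there $K_-=0$ and $K_+$ is invertible. Shrink $D$ so that $K_+$ is invertible throughout. Then
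\[
(K_-K_+^{-1})_{\bar z}=K_-VK_+^{-1}-K_-K_+^{-1}(K_+V)K_+^{-1}=0 .
\]
Each matrix coefficient of $K_-K_+^{-1}$ is thus a holomorphic function on $D$ that vanishes on an interval. Hence $K_-=0$ on $D$. Applying $K_-$ to constant vectors proves the claim.

Now $E^{-1}\tilde E=BK$ is positive and $SU(2)$-valued, so it is constant in $\mu$. Its value at $\mu=1$ is $I$. Thus $\tilde E=E$, whence $\omega_{\tilde f}=\omega_f$ and $\dd\tilde f=\dd f$ on $D$. Since $\tilde f(x_1)=f(x_1)$, we conclude that $\tilde f=f$ on $D$.
\end{proof}

\begin{remark}\label{local}
If $\Sigma$ may be shrunk around $J$, Theorem \ref{iwasawa} can be avoided. Work in the Banach algebra of matrix functions with $\sum(1+|n|)|g_n|<\infty$. Its elements are $C^1$, and the proof used no more regularity in $\lambda$ than this. A twisted trace-free $Z=\sum Z_n\lambda^n$ splits continuously as $X+Y$, where
\[
X=\tfrac12(Z_0-Z_0^*)+\sum_{n<0}\bigl(Z_n\lambda^n-Z_n^*\lambda^{-n}\bigr)
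\]
is skew-Hermitian and $Y$ is positive with real diagonal constant term. The derivative of $Z\mapsto\log(e^Xe^Y)$ at $0$ is the identity. So every twisted loop near $I$ equals $e^Xe^Y$, with $X$ and $Y$ depending smoothly on the loop. For $x+iy$ near $J$, apply this to $\hat F_0(x)^{-1}\hat\Phi(x+iy)$ and take $\hat F=\hat F_0(x)e^X$, $\hat B=e^Y$. The factors are unique because positive loops in $SU(2)$ are constant.
\end{remark}

\subsection{Example}\label{example}
Take $f_0(x)=2xe_1$, $v=e_2$ and $x_0=0$. Then $M=0$, $h=H$, and
\[
\hat\Phi=\exp\bigl(iH(\lambda-\lambda^{-1})z\,e_1\bigr),\qquad
\hat F=\exp\bigl(iH(\lambda\bar z-\lambda^{-1}z)\,e_1\bigr).
\]
The solution is the cylinder
\[
f=2x\,e_1+\frac{\sin4Hy}{2H}\,e_2+\frac{1-\cos4Hy}{2H}\,e_3 .
\]
A half-turn about the $e_1$-axis gives the solution for $-v$. It is a different CMC $H$ cylinder with the same curve and the same unoriented tangent planes, which is why Problem \ref{problem} prescribes an orientation.

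\subsection{A potential that is linear in the data}
The frame $F_0$ served only to match the statement in \cite{BD}. It can be removed, leaving a formula that starts from the same function $\phi$ as Schwarz's.

\begin{corollary}\label{linear}
Let $\phi$ and $\psi$ be the holomorphic extensions to $\Sigma$ of $\frac12(f_0'-i|f_0'|v)$ and $\frac12(f_0'+i|f_0'|v)$, and solve
\[
\Theta^{-1}\dd\Theta=\frac{iH}2\bigl((1-\mu^{-1})\phi-(1-\mu)\psi\bigr)\,\dd z,\qquad\Theta(x_0)=I .
\]
There is a unique $SU(2)$-valued loop $E$ with $E|_{\mu=1}=I$ and $E^{-1}\Theta$ positive, and the solution of Problem \ref{problem} is
\[
f=f_0(x_0)+\frac2{iH}\,\partial_\mu E\big|_{\mu=1}.
\]
\end{corollary}

\begin{proof}
The map $G=\Psi|_{\mu=1}$ extends $F_0$ holomorphically. By \eqref{boundary} and its adjoint, $hG\epsilon G^{-1}$ and $hG\epsilon^*G^{-1}$ are the extensions $c\phi$ and $c\psi$. Equation \eqref{psi} then shows that $\Theta=\Psi G^{-1}=E\cdot BG^{-1}$, with $E$ and $B$ as in the proof of Theorem \ref{main}. The factor $E$ is unique because positive loops in $SU(2)$ are constant. The formula follows from Lemma \ref{sym} and $E(x_0)=I$.
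\end{proof}

\end{document}
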